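\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pr}[theorem]{Proposition}
\newcommand{\re}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\epsilon}
\newcommand{\sg}{\varsigma}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\gH}{\mathfrak H}
\newcommand{\gh}{\mathfrak h}
\newcommand{\rL}{\mathrm L}
\newcommand{\rH}{\mathrm H}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\mean}{mean}
\DeclareMathOperator{\diag}{diag}
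\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Exact effective Hamiltonian for periodic twisting]{An Exact Effective Hamiltonian for Waveguides with Perturbed Periodic Twisting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H_{\beta-\eps}$ be the Dirichlet Laplacian in a tube twisted at the rate $\beta-\eps$, where $\beta$ is periodic and $\eps$ tends to zero at infinity. Raikov found the leading term of the eigenvalue counting function near a simple non-degenerate gap edge, for smooth $\eps$ of regular power-like decay. We treat all bounded measurable $\beta$ and $\eps$, with no condition on the sign, the oscillations or the rate of decay of $\eps$, and every gap edge which is not an eigenvalue of $H_\beta$. We construct a self-adjoint ordinary differential operator, whose coefficients are analytic in $\eps$ and in the energy and exponentially local in $\eps$, which reproduces the counting function up to a bounded error. This gives a necessary and sufficient condition for the accumulation of eigenvalues. We deduce explicit asymptotics for rough and oscillating $\eps$ at edges of any multiplicity and degeneracy, and in the case of vanishing mean coupling. At an edge which is an eigenvalue we find the main asymptotic term for power-like $\eps$.
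\end{abstract}
\maketitle

\section{Introduction}
Exner and Kova\v{r}\'{\i}k \cite{EK} showed that slowing down the constant twist of a quantum waveguide locally produces bound states. The distribution of these states, and the related resonances, were later studied in \cite{BKRS,R,BMPP}. Here we count the eigenvalues near the edges of the essential spectrum when a periodic twist is perturbed by an \emph{arbitrary} bounded function vanishing at infinity.

We begin with the model. Let $\omega\subset\re^2$ be any bounded domain, and write the points of $\Omega:=\omega\times\re$ as $(x_t,x)$, $x_t=(x_1,x_2)$. For a real $b\in \rL^\infty(\re)$ put
\[
\partial_\varphi:=x_1\partial_2-x_2\partial_1,\qquad D_b:=b(x)\partial_\varphi+\partial_x,
\]
and let $H_b$ be the operator in $\rL^2(\Omega)$ associated with the form
\[
\int_\Omega\left(|\nabla_tu|^2+|D_bu|^2\right)dx_t\,dx,\qquad u\in \rH^1_0(\Omega).
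\]
This form is equivalent to the squared $\rH^1$-norm. The operator $H_b$ is unitarily equivalent to the Dirichlet Laplacian in the tube whose section at height $x$ is $\omega$ turned through an angle $\theta(x)$ with $\theta'=b$. We take $b=\beta-\eps$. Here $\beta$ is $2\pi$-periodic, and $\eps$ lies in the space $\rL^\infty_0$ of real bounded measurable functions such that $\eps_\varrho:=\eps\one_{\{|x|>\varrho\}}$ tends to zero in $\rL^\infty$ as $\varrho\to\infty$.

The closest earlier result is Raikov's \cite[Theorem 2.3]{R}, which extends the case of constant $\beta$ treated in \cite{BKRS}. It assumes that the edge is attained by one band function, at finitely many non-degenerate extrema, that $\beta\in C^4$, and that $\eps^{(j)}=O(|x|^{-\alpha-j})$ for $j\le4$. The leading term is then that of a sum of operators $-\mu\,d^2/dx^2-\bar\eta\,\eps$ with constants $\mu$, $\bar\eta$. If the $\bar\eta$ vanish, only an upper bound is obtained. For Schr\"odinger operators with oscillating potentials the corresponding main term was found in \cite{R2}.

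An operator linear in $\eps$ cannot serve for general perturbations, since the linear term may cancel out. We replace it by an ordinary differential operator which takes all orders in $\eps$ into account. It is exact in two respects: it gives the counting function up to $O(1)$, and it decides whether the eigenvalues accumulate, with no borderline cases left over.

Finite-dimensional reductions of the \emph{solutions} of elliptic equations in cylinders are well known, see \cite{KM} and, in the periodic case, \cite{KT}. Pseudodifferential effective Hamiltonians for slowly varying perturbations were built in \cite{GMS}. Our reduction has to preserve the Morse index, and we obtain it from a congruence of quadratic forms. The idea behind that step comes from the Weierstrass preparation theorem and from Arnold's versal deformations \cite{A}.

Section \ref{s2} describes the edges of $\sigma(H_\beta)$, states the results and discusses them. The theorems are proved in Section \ref{s3}. The Appendix deals with edges which are eigenvalues of $H_\beta$.

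\section{Main Results}\label{s2}
\subsection{Spectral edges of the unperturbed operator}\label{ss21}
Let $\cE$ be a finite endpoint of a gap in $\sigma(H_\beta)$, possibly of the unbounded one. Put $\sg=1$ if the gap lies below $\cE$, and $\sg=-1$ if it lies above. Except in Proposition \ref{pflat} and its proof, we assume that
\begin{equation}\label{nf}
\cE\ \text{is not an eigenvalue of}\ H_\beta .
\end{equation}
The Floquet--Bloch transform $(\Phi u)(k)=\sum_{l\in\Z}e^{-ik(x+2\pi l)}u(x_t,x+2\pi l)$ turns $H_\beta$ into $\int^\oplus_{(0,1)}h_\beta(k)\,dk$. The fiber $h_\beta(k)=-\Delta_t-(D_\beta+ik)^2$ has form domain $\gh:=\rH^1_0(\omega\times\mathbb T)$, where $\mathbb T=\re/2\pi\Z$. The operators
\[
A(k):=\sg(h_\beta(k)-\cE):\gh\to\gh^*,\qquad A(k+1)=e^{-ix}A(k)e^{ix},
\]
form an entire Fredholm family, which by \eqref{nf} is invertible at some real $k$. Hence it is invertible off a discrete periodic set. We fix $\gamma>0$ such that $A(k)$ is invertible for $0<|\mathrm{Im}\,k|\le3\gamma$.

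List the points of $[0,1)$ where $A(k)$ is not invertible as $k_1,\dots,k_M$, each repeated $\dim\ker A(k)$ times. Analytic perturbation theory \cite[Chapter VII]{K} provides functions $e_m(p)$ and $\psi_m(p)\in\gh$, analytic near $p=0$, such that
\[
A(k_m+p)\psi_m(p)=e_m(p)\psi_m(p),\qquad e_m(p)=\mu_mp^{2q_m}(1+O(p)).
\]
For real $p$, the $\psi_m(p)$ with a common $k_m$ are orthonormal. We have $\mu_m>0$ and $q_m\in\mathbb N$ because $e_m$ is non-negative and not identically zero. Set
\[
q:=\max_mq_m,\qquad P:=-i\frac d{dx},\qquad \cH_0:=\diag(\mu_mP^{2q_m})\ \text{ in }\rL^2(\re;\C^M).
\]
The edge is \emph{regular} in the sense of \cite{R} when $q=1$ and the $k_m$ are distinct. The Bloch waves $\Psi_m:=\sqrt{2\pi}\,e^{ik_mx}\psi_m(0)$ define a Hermitian matrix function $\eta$ by
\begin{equation}\label{eta}
\eta_{mn}(x):=\sg\int_\omega\left(\partial_\varphi\Psi_n\,\overline{D_\beta\Psi_m}+D_\beta\Psi_n\,\overline{\partial_\varphi\Psi_m}\right)dx_t .
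\end{equation}
The functions $e^{i(k_m-k_n)x}\eta_{mn}$ are $2\pi$-periodic and locally integrable.

\subsection{Statement of the results}
For a self-adjoint $T$, let $N_I(T)$ be the rank of its spectral projection for the set $I$, and let $N(\lambda;T):=N_{(-\infty,-\lambda)}(T)$. If $\eps\in\rL^\infty_0$, then $H_{\beta-\eps}$ and $H_\beta$ have the same essential spectrum (see Subsection \ref{ss31}). We study
\[
\cN(\lambda):=N_{(-d,-\lambda)}\bigl(\sg(H_{\beta-\eps}-\cE)\bigr),\qquad\lambda\downarrow0,
\]
where $d>0$ is smaller than the length of the gap. Another choice of $d$ changes $\cN$ by $O(1)$, so we may take $d$ as small as we please. For $h\in\rL^\infty(\re)$ put
\[
h^\sharp(x):=\operatorname*{ess\,sup}_{y\in\re}e^{-\gamma|x-y|/2}|h(y)|.
\]

\begin{theorem}\label{th1}
There exist $r>0$ and self-adjoint operators
\[
\cH(\eps,\lambda)=\cH_0-\sum_{j=0}^{2q-1}V_j[\eps,\lambda](x)\frac{d^j}{dx^j},\qquad (V_j)_{mn}=0\ \text{ for }j\ge2\min(q_m,q_n),
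\]
in $\rL^2(\re;\C^M)$, defined for real $\eps\in\rL^\infty(\re)$ and $\lambda$ with $\|\eps\|_\infty,|\lambda|<r$, with the following properties.

{\rm (i)} For each $a\ge0$ the map $(\eps,\lambda)\mapsto\partial_x^aV_j[\eps,\lambda]\in\rL^\infty$ is analytic, vanishes at $(0,0)$, and satisfies
\begin{equation}\label{loc}
\bigl|\partial_x^a(V_j[\eps,\lambda]-V_j[\tilde\eps,\lambda])\bigr|\le C_a\,(\eps-\tilde\eps)^\sharp .
\end{equation}
The differential of $V_0[\,\cdot\,,0]$ at $\eps=0$ has the form
\begin{equation}\label{lin}
\dot V_0[h]=h\eta+Z',\qquad |Z|\le Ch^\sharp .
\end{equation}

{\rm (ii)} Let $\eps\in\rL^\infty_0$ be arbitrary, and let $\varrho$ be such that $\|\eps_\varrho\|_\infty<r$. Then
\[
\cN(\lambda)=N(0;\cH(\eps_\varrho,\lambda))+O(1),\qquad\lambda\downarrow0 .
\]

{\rm (iii)} With $\cH_\eps:=\cH(\eps_\varrho,0)$ we have, for every $s\in(0,1)$,
\[
N((1+s)\lambda;\cH_\eps)+O_s(1)\le\cN(\lambda)\le N((1-s)\lambda;\cH_\eps)+O_s(1).
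\]
In particular, the eigenvalues of $H_{\beta-\eps}$ in the gap accumulate at $\cE$ if and only if $\cH_\eps$ has infinitely many negative eigenvalues.
\end{theorem}

The coefficients $V_j$ are given by the convergent iteration \eqref{iter}. We now turn to explicit asymptotics. Let $\jx=(1+x^2)^{1/2}$, and let $\mathcal S_{n,\alpha}$, $\alpha>0$, be the class of $C^n$ functions with $|g^{(j)}(x)|\le C\jx^{-\alpha-j}$ for $j\le n$. Denote by $\cM$ and $\eta^\circ$ the blocks of $\diag(\mu_m)$ and $\eta$ formed by the indices with $q_m=q$.

\begin{theorem}\label{th2}
Let $|\eps(x)|\le C\jx^{-\alpha}$, $\alpha>0$. If $\alpha\le2q$, suppose that a Hermitian matrix function $\cA\in\mathcal S_{1,\alpha}$ satisfies
\begin{equation}\label{av}
\lim_{\ell\to\infty}\limsup_{|x|\to\infty}\,|x|^\alpha\Bigl|\frac1\ell\int_x^{x+\ell}\eps\,\eta^\circ\,dy-\cA(x)\Bigr|=0 .
\end{equation}

{\rm (i)} If $\alpha<2q$, then
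\begin{equation}\label{weyl}
\cN(\lambda)=\frac1\pi\int_\re\tr\bigl(\cM^{-1/2}(\cA(x)-\lambda)\cM^{-1/2}\bigr)_+^{\frac1{2q}}dx+o\bigl(\lambda^{\frac1{2q}-\frac1\alpha}\bigr).
\end{equation}

{\rm (ii)} Let $\alpha=2q$ and $|x|^{2q}\cA(x)\to\cA_\pm$ as $x\to\pm\infty$. Let $a$ run over the eigenvalues of both matrices $\cM^{-1/2}\cA_\pm\cM^{-1/2}$, with multiplicity. Then
\begin{equation}\label{log}
\lim_{\lambda\downarrow0}\frac{\cN(\lambda)}{|\ln\lambda|}=\frac1{4\pi q}\sum_a\operatorname{meas}\Bigl\{p\in\re:\ \prod_{j=1}^q\bigl(p^2+(j-\tfrac12)^2\bigr)<a\Bigr\}.
\end{equation}
If every $a$ is less than $\bigl((2q-1)!!/2^q\bigr)^2$, then $\cN(\lambda)=O(1)$.

{\rm (iii)} If $\alpha>2q$, then $\cN(\lambda)=O(1)$.
\end{theorem}

At a regular edge we can go on to all orders. Let $\xi\in\rL^\infty(\re)$ be real and $2\pi$-periodic. For $k$ near $k_m$ and small $t$, the operator $\sg(h_{\beta-t\xi}(k)-\cE)$ has one small eigenvalue. Denote its minimum over such $k$ by $-\Lambda_m(t)$. The function $\Lambda_m$ is analytic, and the Feynman--Hellmann formula gives
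\[
\Lambda_m(t)=\mean(\xi\eta_{mm})\,t+\kappa_mt^2+O(t^3),\qquad\kappa_m:=\tfrac12\Lambda_m''(0).
\]

\begin{theorem}\label{th3}
Let $\cE$ be regular. There exist real functions $F_m$, $G_m$, analytic near $0$, with $F_m(t)=\Lambda_m(t)(1+O(t))$, for which the following holds. Let $\eps=g\xi$ with a real $g\in\mathcal S_{2,\alpha}$, $\alpha>0$. Put $\cW_m:=F_m(g)+G_m(g)g'$ for large $|x|$, and $\cW_m:=0$ elsewhere. Then, for every $s\in(0,1)$,
\begin{multline}\label{slow}
\sum_mN\bigl(\lambda;\mu_mP^2-(1-s)\cW_m\bigr)+O_s(1)\le\cN(\lambda)\\ \le\sum_mN\bigl(\lambda;\mu_mP^2-(1+s)\cW_m\bigr)+O_s(1).
\end{multline}
In particular, suppose that $\mean(\xi\eta_{mm})=0$ for all $m$.

{\rm (i)} If $\alpha<1$, then
\[
\cN(\lambda)=\frac1\pi\sum_m\mu_m^{-1/2}\int_\re(\kappa_mg^2-\lambda)_+^{1/2}dx+o\bigl(\lambda^{\frac12-\frac1{2\alpha}}\bigr).
\]

{\rm (ii)} If $\alpha=1$ and $x^2(\kappa_mg^2+G_m(0)g')\to c_m^\pm$ as $x\to\pm\infty$, then
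\[
\lim_{\lambda\downarrow0}\frac{\cN(\lambda)}{|\ln\lambda|}=\frac1{2\pi}\sum_{m,\pm}\Bigl(\frac{c_m^\pm}{\mu_m}-\frac14\Bigr)_+^{1/2}.
\]

{\rm (iii)} If $\alpha>1$, then $\cN(\lambda)=O(1)$.
\end{theorem}

\subsection{Comments on the results}
The setting of \cite[Theorem 2.3]{R} is that of a regular edge and $\eps\in\mathcal S_{4,\alpha}$. Its asymptotic formulae are Theorem \ref{th2} with $\cA=\eps\diag(\mean\eta_{mm})$, and its finiteness statements follow from Theorems \ref{th2} and \ref{th3} with $\xi=1$. For vanishing means, Theorem \ref{th3} replaces the bound $O(\lambda^{\frac12-\frac1{2\alpha}-\kappa})$, $\kappa>0$, by asymptotic formulae. This case occurs at the bottom of the spectrum for odd $\beta$, because the reflection $x\mapsto-x$ then carries $H_{\beta-t}$ to $H_{\beta+t}$.

Condition \eqref{av} involves no derivative of $\eps$. It holds, for example, if $\eps=g\xi+o(|x|^{-\alpha})$ with $g\in\mathcal S_{1,\alpha}$ and $\xi$ almost periodic, and then $\cA=g\mean(\xi\eta^\circ)$. A frequency of $\xi$ in $k_m-k_n+\Z$ can thus couple two different extrema in the main term.

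If $M=q=1$, a gauge transformation turns $\cH_\eps$ into a Schr\"odinger operator $\mu P^2-V$. So, for every $\eps\in\rL^\infty_0$, the eigenvalues accumulate exactly when $\mu u''+Vu=0$ is oscillatory. For $\eps\in\mathcal S_{2,2}$, formula \eqref{grad} below gives $V=\mean(\eta)\eps+O(|x|^{-3})$. Suppose that
\[
\mean(\eta)\,\eps(x)=\frac{\mu}{4x^2}\Bigl(1+\frac{c+o(1)}{\ln^2|x|}\Bigr),
\]
a case in which \cite{R} does not decide finiteness. By the logarithmic form of Kneser's test there is accumulation for $c>1$, and none for $c<1$. For periodic Sturm--Liouville operators, criteria of this kind are in \cite{S,KrT}.

Assumption \eqref{nf} holds at every regular edge. It holds at all edges if $\sigma(H_\beta)$ is absolutely continuous, which is known for sufficiently smooth data with odd $\beta$ (see \cite{F} and \cite[Subsection 2.1]{R}). We do not know whether it can fail, and we have no analogue of Theorem \ref{th1} if it does. The main term for power-like $\eps$ can still be found. If \eqref{nf} fails, some analytic eigenvalue branches of $A(k)$ vanish identically. Let $w(k)$ be the mean value of the matrix \eqref{eta} built from the Bloch waves of these branches at $k$.

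\begin{pr}\label{pflat}
Let the edge $\cE$ be an eigenvalue of $H_\beta$. Let $\eps\in\rL^\infty_0$ and $|x|^\alpha\eps(x)\to c_\pm$ as $x\to\pm\infty$, where $\alpha>0$. Then
\[
\lim_{\lambda\downarrow0}\lambda^{1/\alpha}\cN(\lambda)=\frac1{2\pi}\sum_\pm\int_0^1\tr\bigl(c_\pm w(k)\bigr)_+^{1/\alpha}dk .
\]
\end{pr}

\section{Proofs of the Main Results}\label{s3}
\subsection{Auxiliary results}\label{ss31}
Put $\gH:=\rH^1_0(\Omega)$ and $\cG:=\bigoplus_m\rH^{q_m}(\re)$. We identify a form $T[\,\cdot\,]$ with the corresponding operator $T$ into the antidual space. Thus
\begin{gather*}
A_\eps:=\sg(H_{\beta-\eps}-\cE)=A_0-W(\eps):\gH\to\gH^*,\\
W(\eps)[u]=\sg\int_\Omega\left(2\eps\,\mathrm{Re}\,\partial_\varphi u\,\overline{D_\beta u}-\eps^2|\partial_\varphi u|^2\right).
\end{gather*}
Let $\dot W(\eps)$ be the part of $W(\eps)$ linear in $\eps$, and let $T_\eps:=H_{\beta-\eps}^{-1}$.

If $u=T_\eps f$ and $\chi\in C_0^\infty(\re)$ is real, testing the equation with $\chi^2u$ gives $\|\chi\nabla u\|^2\le C\|f\|\,\|\one_{\operatorname{supp}\chi}u\|$. By Rellich's theorem, $\chi\nabla T_\eps$ is compact on $\rL^2$. Hence $T_\eps-T_0=\sg T_\eps W(\eps)T_0$ is compact for $\eps\in\rL^\infty_0$, and the essential spectra coincide.

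For an operator $T$ between any of the Sobolev spaces used here, set
\[
\|T\|_{\tau,\nu}:=\max_\pm\bigl\|e^{(\pm\tau-\nu)x}\,T\,e^{-(\pm\tau+\nu)x}\bigr\|,
\]
computed on compactly supported vectors. We use only the three pairs
\begin{equation}\label{pairs}
(\tau,\nu)=(2\gamma,0),\ (\gamma,\gamma/2),\ (\gamma,-\gamma/2).
\end{equation}
These norms are invariant under taking adjoints. If one of them is finite, $T$ extends to vectors of polynomial growth: split the vector near $x=0$ and use one weight for each half.

Call $T$ \emph{localized} if $\|T\|_{2\gamma,0}<\infty$. For a smooth partition of unity $\chi_j=\chi(\cdot-j)$ we then have $\|\chi_jT\chi_l\|\le Ce^{-2\gamma|j-l|}\|T\|_{2\gamma,0}$. So $e^{tx}Te^{-tx}$ is bounded for $|t|<2\gamma$, and $T$ preserves the class of vectors with uniformly bounded local norms. It follows that, for the pairs \eqref{pairs},
\begin{equation}\label{prod}
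\|T_1TT_2\|_{\tau,\nu}\le C\|T_1\|_{2\gamma,0}\|T\|_{\tau,\nu}\|T_2\|_{2\gamma,0}.
\end{equation}
Since $W(\eps)$ is a differential operator, we also have, for $\|\eps\|_\infty,\|\tilde\eps\|_\infty\le1$,
\begin{equation}\label{Wl}
\|W(\eps)-W(\tilde\eps)\|_{\tau,\nu}\le C\|e^{-2\nu x}(\eps-\tilde\eps)\|_\infty .
\end{equation}

The first lemma reduces the problem to small $\eps$. It uses exponential weights in the way customary for periodic cylinders \cite{N}.

\begin{lemma}\label{lcut}
There is $r>0$ with the following property. If $\eps_1,\eps_2\in\rL^\infty_0$ agree outside a bounded interval and $\|\eps_1\|_\infty<r$, then their counting functions differ by $O(1)$.
\end{lemma}
\begin{proof}
Let $\one$ be the indicator of that interval, and put $B:=A_{\eps_1}+\lambda$. The operators $e^{\pm\gamma x}A_0e^{\mp\gamma x}:\gH\to\gH^*$ have fibers $A(k\pm i\gamma)$, so they are invertible. If $r$ is small, $e^{\pm\gamma x}Be^{\mp\gamma x}$ therefore have inverses bounded uniformly in $\lambda\in(0,r)$.

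For $h\in\rL^2(\Omega;\C^3)$ let $u_\pm\in e^{\mp\gamma x}\gH$ solve $Bu_\pm=\nabla^*\one h$, and put $v=u_+-u_-$. Choose smooth $\chi_\pm$ with $\chi_++\chi_-=1$ and $\chi_\pm=0$ for $\pm x<-1$. Then $\chi_\pm v\in e^{\pm\gamma x}\gH$, and $Bv=0$ gives
\[
B(\chi_\pm v)=\sg\bigl(\chi_\pm''v-2D_{\beta-\eps_1}(\chi_\pm'v)\bigr).
\]
Hence $\|v/\cosh\gamma x\|_\gH\le C\|v\|_{\rL^2(\omega\times(-1,1))}$. By Rellich's theorem, the dimension of the space of all such $v$ is bounded independently of $\lambda$. If $v=0$, then $u_+=u_-\in\gH$. Thus, whenever $B$ is invertible,
\begin{equation}\label{codim}
\|B^{-1}\nabla^*\one h\|\le C\|h\|
\end{equation}
on a subspace of codimension at most $C$, with $C$ independent of $\lambda$.

The iterated resolvent identity gives $T_{\eps_2}=T_{\eps_1}+\Gamma^*S\Gamma$, where $S=S^*$ is bounded and $\Gamma:=\one\nabla T_{\eps_1}$ is compact. Put $z=\cE-\sg\lambda$ and $z_0=\cE-\sg d$. We may assume that $d<\min(r,\cE)$ and that $z,z_0\notin\sigma(H_{\beta-\eps_1})$, since the counting functions are right continuous in $\lambda$. We have
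\[
\Gamma(T_{\eps_1}-1/z)^{-1}\Gamma^*=-\sg z\,\Gamma B^{-1}\nabla^*\one .
\]
Approximate the factor $\Gamma$ on the right by a fixed finite-rank operator, and use \eqref{codim}. We obtain an orthogonal projection $\Pi$, of corank bounded uniformly in $\lambda$, such that $\|S\|\,\|\Pi\Gamma(T_{\eps_1}-1/z)^{-1}\Gamma^*\Pi\|<1$, and likewise with $z_0$ in place of $z$. Then $1/z$ and $1/z_0$ lie in the resolvent set of $T_{\eps_1}+t\Gamma^*\Pi S\Pi\Gamma$ for all $t\in[0,1]$. So the number of eigenvalues between them does not depend on $t$. Finally, the operator with $t=1$ differs from $T_{\eps_2}$ by one of rank at most $2\operatorname{rank}(I-\Pi)$.
\end{proof}

The second lemma is classical; for scalar $\cA$ and $q=1$ its critical case is due to Kirsch and Simon \cite{KS}.

\begin{lemma}\label{lmod}
Let $\cM>0$ be a constant matrix, $q\in\mathbb N$, and let $\cA\in\mathcal S_{1,\alpha}$ be Hermitian. Then conclusions {\rm(i)--(iii)} of Theorem \ref{th2} hold with $N(\lambda;\cM P^{2q}-\cA)$ in place of $\cN(\lambda)$.

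Moreover, let $\cM$ and $\lambda$ be multiplied by factors $1+O(s)$, and let $\cA$ be changed by $O(s\jx^{-\alpha})$. Then the integral in \eqref{weyl} changes by $O(s^{\frac1{2q}}\lambda^{\frac1{2q}-\frac1\alpha})$, and the right-hand side of \eqref{log} by $o(1)$ as $s\to0$.
\end{lemma}
\begin{proof}
The last assertion holds because $t_+^{1/(2q)}$ is H\"older continuous, the integrand vanishes for $|x|>C\lambda^{-1/\alpha}$, and the measure in \eqref{log} is continuous in $a$.

For a constant matrix $B$, the form of $\cM P^{2q}-B$ on an interval of length $\ell$ has $\frac\ell\pi\tr(\cM^{-1/2}B\cM^{-1/2})_+^{1/(2q)}+O(1)$ negative eigenvalues, with a uniform remainder. This is clear for periodic conditions, and the Dirichlet and Neumann form domains differ from the periodic one by a fixed finite dimension. Apply Dirichlet--Neumann bracketing at the points $\pm(1+s)^n$, $n\ge0$, and freeze $\cA$ on each piece. Only $O_s(|\ln\lambda|)$ pieces contribute, so (i) follows as $s\to0$.

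For (ii), diagonalize $\cM^{-1/2}\cA_\pm\cM^{-1/2}$ and bracket at $\pm\varrho$, $\pm X$, where $\varrho$ is large and fixed. For the upper bound take $X=C\lambda^{-1/(2q)}$, so that $|x|>X$ contributes nothing, and drop $\lambda$ on $|x|<X$. For the lower bound take $X=(s/\lambda)^{1/(2q)}$, so that $\lambda\le s|x|^{-2q}$ on $|x|<X$. We are left with the forms $\int_\varrho^X(|f^{(q)}|^2-a'x^{-2q}|f|^2)\,dx$, where $a'=a+O(s)$. The substitution $f=x^{q-1/2}u(\ln x)$ turns them into forms with the constant symbols $\prod_j(p^2+(j-\frac12)^2)-a'$, on an interval of length $|\ln\lambda|/(2q)+O_s(1)$. Comparison with periodic conditions gives (ii). Part (iii) is the case $\cA_\pm=0$.
\end{proof}

\subsection{Reduction to the real line}
Let $\mathbf e_m$ be the standard basis of $\C^M$, and define $(\cT f)_m(x):=e^{2\pi ik_m}f_m(x+2\pi)$.

\begin{lemma}\label{lJ}
There exist localized operators $J:\rH^{t}(\re;\C^M)\to\gH$ and $\tilde J:\rH^{t}(\re;\C^M)\to\gH^*$, the same for all $t\in\re$, and a symmetric localized $R:\gH^*\to\gH$, such that
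\begin{equation}\label{id}
A_0J=\tilde J\cH_0,\qquad A_0R+\tilde JJ^*=I,\qquad J\mathbf e_m=\Psi_m .
\end{equation}
The operators $J$ and $\tilde J$ intertwine $\cT$ with the translation by $2\pi$, and $R$ commutes with this translation. For every $s>0$,
\begin{equation}\label{iso}
\bigl|\|Jf\|^2-\|f\|^2\bigr|\le s\|f\|^2+C_s\cH_0[f].
\end{equation}
\end{lemma}
\begin{proof}
Let $\phi_m(p)$ be the product of $e^{-p^2}$ and an $\gh$-valued polynomial, chosen so that
\[
\phi_m(p)=\bigl(\mu_mp^{2q_m}/e_m(p)\bigr)^{1/2}\psi_m(p)+O(p^{2q_m}),\qquad p\to0 .
\]
Then $\tilde\phi_m(p):=A(k_m+p)\phi_m(p)/(\mu_mp^{2q_m})$ is the product of $e^{-p^2}$ and an $\gh^*$-valued polynomial. With $\hat f$ the unitary Fourier transform, put
\[
Jf:=\sum_m\int_\re e^{i(k_m+p)x}\phi_m(p)\hat f_m(p)\,dp ,
\]
and define $\tilde J$ in the same way from $\tilde\phi_m$. Equivalently,
\[
(\Phi Jf)(k)=\sum_m\sum_{l\in\Z}e^{ilx}\phi_m(p)\hat f_m(p),\qquad p=k+l-k_m .
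\]
The Gaussian factor makes $J$ and $\tilde J$ bounded on every $\rH^t$. They are localized, because conjugation by $e^{\tau x}$ only replaces the argument $p$ of $\phi_m$, $\tilde\phi_m$ by $p+i\tau$. Let $R$ have the fibers
\[
R(k):=A(k)^{-1}-\sum_m\sum_{l\in\Z}\frac{(\,\cdot\,,e^{ilx}\phi_m(\bar p))\,e^{ilx}\phi_m(p)}{\mu_mp^{2q_m}},\qquad p=k+l-k_m .
\]
The singular part of $A(k_m+p)^{-1}$ is that of $\sum_{n:\,k_n=k_m}e_n(p)^{-1}(\,\cdot\,,\psi_n(\bar p))\psi_n(p)$. By the choice of $\phi_m$ all poles cancel, so $R(k):\gh^*\to\gh$ is holomorphic for $|\mathrm{Im}\,k|<3\gamma$. Also $R(k+1)=e^{-ix}R(k)e^{ix}$. A shift of the contour in $Ru=\int_0^1e^{ikx}R(k)(\Phi u)(k)\,dk$ shows that $e^{\tau x}Re^{-\tau x}$ has the fibers $R(k+i\tau)$. Hence $R$ is localized. The identities \eqref{id} and the statements on translations are read off from these formulae.

If $\hat f$ is supported in a small interval $(-\delta,\delta)$, the orthonormality of the $\psi_m$ gives $\|Jf\|=(1+O(\delta))\|f\|$. For general $f$, the part with $|p|\ge\delta$ has squared norm at most $C_\delta\cH_0[f]$. This proves \eqref{iso}.
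\end{proof}

For small $\|\eps\|_\infty$ and $|\lambda|$ put
\[
W:=W(\eps)-\lambda,\qquad K(\eps,\lambda):=J^*W(I-RW)^{-1}J .
\]
By the Neumann series, $K$ is symmetric, localized and analytic in $(\eps,\lambda)$. If $\tilde W$, $\tilde K$ correspond to other values of the parameters, then
\begin{equation}\label{KK}
K-\tilde K=J^*(I-WR)^{-1}(W-\tilde W)(I-R\tilde W)^{-1}J .
\end{equation}

\begin{pr}\label{pK}
There is $r>0$ such that $\cN(\lambda)=N(0;\cH_0-K(\eps,\lambda))+O(1)$ for all $\eps\in\rL^\infty_0$ with $\|\eps\|_\infty<r$.
\end{pr}
\begin{proof}
We first show that
\begin{equation}\label{bij}
f\mapsto u:=(I-RW)^{-1}Jf
\end{equation}
is a bijection of $\ker(\cH_0-K)$ onto $\ker(A_0-W)=\ker(A_\eps+\lambda)$. Let $\cH_0f=Kf=J^*Wu$. Then $u=Jf+RWu$, and \eqref{id} gives
\[
A_0u=\tilde JJ^*Wu+A_0RWu=Wu .
\]
If $u=0$, then $\cH_0f=0$, so $f=0$. Conversely, let $A_0u=Wu$ and put $f:=\tilde J^*u$. The adjoints of \eqref{id} give $u=Jf+RWu$ and $\cH_0f=J^*A_0u=Kf$.

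For small $\lambda>0$, the operator $\cH_0-K(0,\lambda)\ge\cH_0+\frac\lambda2J^*J$ is positive definite, by \eqref{iso}. The difference $K(\eps,\lambda)-K(0,\lambda)$ is compact. Indeed, if $\eps$ has compact support, \eqref{KK} shows that it maps $\rL^2$ boundedly into $e^{-\gamma|x|}\rH^1$, and the general case follows by continuity. Thus the essential spectrum of $\cH_0-K(\eps,\lambda)$ is positive.

The min-max values $\mathsf m_n(\lambda)$ of this operator are continuous in $\lambda\in(0,d]$. They are non-decreasing, since $\partial_\lambda K\le0$ by \eqref{KK}. Exactly $\dim\ker(A_\eps+\lambda)$ of them vanish at $\lambda$. As $A_\eps$ has countably many eigenvalues, no $\mathsf m_n$ vanishes on an interval, so each has at most one zero. Therefore
\[
N(0;\cH_0-K(\eps,\lambda))=N_{[-d,-\lambda)}(A_\eps)+N(0;\cH_0-K(\eps,d)),
\]
and the last term is finite.
\end{proof}

\subsection{Reduction to a differential operator}
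The operator $K$ is not local. We make it local by a change of the unknown function, based on the following division with remainder. Let $\mathcal X$ be the real Banach space of symmetric localized operators $\cG\to\cG^*$.

\begin{lemma}\label{ldiv}
There are real-linear maps $X\mapsto\cV(X)$ and $X\mapsto L(X)$ on $\mathcal X$, commuting with conjugation by $\cT$, such that
\begin{equation}\label{div}
X=\cV(X)+\cH_0L(X)+L(X)^*\cH_0 .
\end{equation}
Here $L(X)$ acts in $\cG$, and $\cV(X)=\sum_jV_j\partial_x^j$ is a symmetric differential operator whose entry $(m,n)$ has order less than $2\min(q_m,q_n)$. For each of the pairs \eqref{pairs},
\begin{equation}\label{divb}
\|L(X)\|_{\tau,\nu}\le C\|X\|_{\tau,\nu},\qquad|\partial_x^aV_j(x)|\le C_ae^{2\nu x}\|X\|_{\tau,\nu}.
\end{equation}
\end{lemma}
\begin{proof}
Let $\Sigma:=\bigcup_{m,n}(k_n-k_m+\Z)$. Choose a polynomial $Q$ such that
\[
\zeta(p):=Q(p)\,e^{-p^2}\Bigl(p^{-1}\prod_{\varkappa\in\Sigma\cap[0,1)}\sin\pi(p-\varkappa)\Bigr)^3=1+O(p^{2q}),\qquad p\to0 .
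\]
The triple zeros of $\zeta$ on $\Sigma\setminus\{0\}$ will be needed only in Subsection \ref{ss35}. In all exponentially weighted spaces, $\zeta(P)$ is smoothing and $\Theta:=\diag\bigl((1-\zeta(P))/(\mu_mP^{2q_m})\bigr)$ is bounded from $\cG^*$ to $\cG$.

Let $\vartheta_{mn}=1,\frac12,0$ according as $q_m>q_n$, $q_m=q_n$, $q_m<q_n$. Put $X^\triangle:=(\vartheta_{mn}X_{mn})$ and $X^\flat:=\zeta(P)X^\triangle$. Then
\[
X=X^\triangle+(X^\triangle)^*,\qquad X^\triangle=\cH_0\Theta X^\triangle+X^\flat .
\]
Define $\cV^\flat:=\sum_jV^\flat_j\partial_x^j$ by
\[
(V^\flat_j)_{mn}(x):=\frac1{j!}\bigl[X^\flat_{mn}(\,\cdot-x)^j\bigr](x)\quad\text{for }j<2q_n,
\]
and $(V^\flat_j)_{mn}:=0$ otherwise. These coefficients satisfy the second bound in \eqref{divb}. At $x=0$ this holds because $\zeta(P)$ is smoothing. At other points it follows by translation, which multiplies $\|X\|_{\tau,\nu}$ by $e^{2\nu x}$. Since $\cV^\flat_{mn}=0$ for $q_n>q_m$, the orders are as stated. Hence $X^\flat-\cV^\flat:\cG\to\cG^*$ satisfies $\|X^\flat-\cV^\flat\|_{\tau,\nu}\le C\|X\|_{\tau,\nu}$.

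By Taylor's formula, $X^\flat-\cV^\flat$ annihilates all solutions of $\cH_0f=0$, that is, all polynomial vectors with $\deg f_n<2q_n$. For a compactly supported $h\in\cG^*$ we may therefore define
\[
Yh:=(X^\flat-\cV^\flat)f,\qquad\text{where $f$ is \emph{any} solution of }\cH_0f=h .
\]
For real $t\ne0$ the operator $e^{tx}\cH_0e^{-tx}=\diag(\mu_m(P+it)^{2q_m})$ is an isomorphism of $\cG$ onto $\cG^*$. So one of the solutions satisfies $\|e^{tx}f\|_\cG\le C_t\|e^{tx}h\|_{\cG^*}$. Taking $t=\pm\tau+\nu$, we see that $Y:\cG^*\to\cG^*$ obeys $\|Y\|_{\tau,\nu}\le C\|X\|_{\tau,\nu}$. By construction $X^\flat=\cV^\flat+Y\cH_0$. Thus \eqref{div} holds with
\[
\cV(X):=\cV^\flat+(\cV^\flat)^*,\qquad L(X):=\Theta X^\triangle+Y^* .
\]
Each step commutes with conjugation by translations and by constant diagonal unitary matrices, hence by $\cT$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
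\emph{Construction and part} (ii). For $K,X\in\mathcal X$ put
\[
\mathcal F(K,X):=(I+L(X))^*K(I+L(X))-L(X)^*\cH_0L(X).
\]
By \eqref{prod} and \eqref{divb}, on a small ball of $\mathcal X\times\mathcal X$ we have, for all three pairs \eqref{pairs},
\begin{equation}\label{contr}
\|\mathcal F(K,X)-\mathcal F(\tilde K,\tilde X)\|_{\tau,\nu}\le C\|K-\tilde K\|_{\tau,\nu}+\tfrac12\|X-\tilde X\|_{\tau,\nu}.
\end{equation}
Hence, if $r$ is small, the iteration
\begin{equation}\label{iter}
X_0:=0,\qquad X_{n+1}:=\mathcal F(K(\eps,\lambda),X_n)
\end{equation}
converges in $\mathcal X$ to a fixed point $X=X[\eps,\lambda]=K+O(\|K\|_{2\gamma,0}^2)$. It is analytic in $(\eps,\lambda)$ by the implicit function theorem. We define
\[
\cH(\eps,\lambda):=\cH_0-\cV(X[\eps,\lambda]).
\]
The entry $(m,n)$ of $\cV(X)$ has order less than $q_m+q_n$, so this is a closed semibounded form on $\cG$. With $L=L(X)$, the equation $X=\mathcal F(K,X)$ and \eqref{div} yield the congruence
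\begin{equation}\label{cong}
(I+L)^*(\cH_0-K)(I+L)=\cH_0+\cH_0L+L^*\cH_0-X=\cH(\eps,\lambda).
\end{equation}
Since $I+L$ is an automorphism of $\cG$, the forms $\cH_0-K$ and $\cH(\eps,\lambda)$ have the same Morse index. Now (ii) follows from Lemma \ref{lcut} and Proposition \ref{pK}.

\emph{Part} (i). Combining \eqref{contr}, applied along the iteration, with \eqref{KK}, \eqref{prod} and \eqref{Wl}, we get
\begin{equation}\label{Xl}
\|X[\eps,\lambda]-X[\tilde\eps,\lambda]\|_{\gamma,\pm\gamma/2}\le C\|e^{\mp\gamma x}(\eps-\tilde\eps)\|_\infty .
\end{equation}
By \eqref{divb}, the left-hand side of \eqref{loc} at a point $x$ is then at most $C_a\operatorname{ess\,sup}_ye^{\pm\gamma(x-y)}|\eps-\tilde\eps|(y)$, for either sign. Change $\eps$ into $\tilde\eps$ first on $(x,\infty)$ and then on $(-\infty,x)$. This gives \eqref{loc}, even with the weight $e^{-\gamma|x-y|}$. The argument applies to small complex $\eps$ as well, once $\cV(X)$, $L(X)$ and $L(X)^*$ are extended from symmetric $X$ by complex linearity.

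To prove \eqref{lin}, let first $h$ be supported in $[l,l+1]$. The differential of $X$ at the origin in the direction $h$ is $J^*\dot W(h)J$. The coefficients $V^\flat_j$ associated with this operator, and their derivatives, are $O(\|h\|_\infty e^{-\gamma|x-l|})$. Since $\zeta(0)=1$ and $J\mathbf e_n=\Psi_n$,
\[
\int_\re(V_0^\flat)_{mn}\,dx=\vartheta_{mn}(\dot W(h)\Psi_n,\Psi_m)=\vartheta_{mn}\int_\re h\eta_{mn}\,dx .
\]
We have $\dot V_0[h]=V_0^\flat+\sum_j(-\partial_x)^j(V_j^\flat)^*$ and $\vartheta_{mn}+\vartheta_{nm}=1$. So $\dot V_0[h]-h\eta$ has integral zero, and it has a primitive which is $O(\|h\|_\infty e^{-\gamma|x-l|})$. For general $h$, sum over $l\in\Z$; this is legitimate by \eqref{loc}.

\emph{Part} (iii). By \eqref{loc}, the coefficients of $\cH(\eps_\varrho,\lambda)-\cH(0,\lambda)$ and all their derivatives vanish at infinity. So this operator is compact from $\cG$ to $\cG^*$, and the same is true of its derivative in $\lambda$. Since $\partial_\lambda K(0,0)=-J^*J$, we obtain
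\[
\cH(\eps_\varrho,\lambda)=\cH_\eps+\lambda\bigl(\cV(J^*J)+S\bigr)+O(\lambda^2)
\]
as operators $\cG\to\cG^*$, with a compact $S$. By \eqref{div}, $\cV(J^*J)[f]$ differs from $\|Jf\|^2$ by at most $C\cH_0[f]^{1/2}\|f\|_\cG$. Together with \eqref{iso} this gives, for every $s>0$,
\begin{equation}\label{dl}
\bigl|\cV(J^*J)[f]-\|f\|^2\bigr|\le s\|f\|^2+C_s\cH_0[f].
\end{equation}
A compact form is arbitrarily small on a suitable subspace of finite codimension. Apply this to $S$ and then to $\cH_\eps-\cH_0$. On a subspace of finite codimension, independent of $\lambda$, we get for small $\lambda>0$
\[
\pm\bigl(\cH(\eps_\varrho,\lambda)-\cH_\eps-\lambda\bigr)\le\lambda\bigl(\tfrac s2+C_s\cH_0\bigr)\le\lambda(s+2C_s\cH_\eps).
\]
On that subspace, therefore,
\[
(1-2C_s\lambda)\cH_\eps+(1-s)\lambda\le\cH(\eps_\varrho,\lambda)\le(1+2C_s\lambda)\cH_\eps+(1+s)\lambda .
\]
Dividing a form by a positive number does not change its Morse index. Hence (iii) follows from (ii).
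\end{proof}

\subsection{Proof of Theorem \ref{th2}}\label{ss34}
Part (iii) is a case of (ii), with $\alpha$ replaced by $2q$ and $\cA=0$. So let $\alpha\le2q$, and put $\mathfrak n[f]:=\cH_0[f]+\int\jx^{-\alpha}|f|^2dx$. Call a quantity \emph{negligible} if, for every $s>0$, its modulus is at most $s\,\mathfrak n[f]$ on a subspace of $\cG$ of finite codimension. By Rellich's theorem, the form of a bounded potential which is $o(|x|^{-\alpha})$ is negligible. We claim that so are the integrals
\begin{equation}\label{neg}
\int_\re\jx^{-\alpha}|f_m^{(i)}|\,|f_n^{(j)}|\,dx,\qquad0\le i<q_m,\quad1\le j\le q_n .
\end{equation}
Indeed, the interpolation inequality on intervals of length $\ell\ge1$ gives, for $X\ge\ell$,
\[
\int_{|x|>X}\jx^{-\alpha}|f_n^{(j)}|^2dx\le C\bigl(\ell^{-2j}+\ell^{2q}X^{-\alpha}\bigr)\mathfrak n[f],\qquad0\le j\le q_n .
\]
Choosing first $\ell$ and then $X$ large, we make the part of \eqref{neg} over $|x|>X$ small. On $[-X,X]$ the first factor is compact and the second is bounded with respect to $\mathfrak n^{1/2}$.

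By \eqref{loc}, the coefficients $V_j$ of $\cH_\eps$ and their derivatives are $O(\jx^{-\alpha})$. To find $V_0(x)$ for large $|x|$, replace $\eps(y)$ by zero for $|y-x|>|x|/2$. This changes $V_0(x)$ and its linear part by exponentially small amounts. Taylor's formula and \eqref{lin} then give
\[
V_0=\eps_\varrho\eta+Z'+O(\jx^{-2\alpha}),\qquad Z=O(\jx^{-\alpha}).
\]
Further, with $\cA_\ell(x):=\ell^{-1}\int_x^{x+\ell}\eps_\varrho\eta\,dy=O(\jx^{-\alpha})$, we have
\[
\eps_\varrho\eta=\cA_\ell+Z_\ell',\qquad Z_\ell(x):=-\int_x^{x+\ell}\Bigl(1-\frac{y-x}\ell\Bigr)\eps_\varrho\eta\,dy=O(\jx^{-\alpha}).
\]
After integration by parts, the forms of $Z'$, $Z_\ell'$ and $V_j\partial_x^j$, $j\ge1$, are bounded by sums of terms \eqref{neg}. Thus $\cH_\eps-\cH_0+\cA_\ell$ is negligible for each fixed $\ell$.

Given $s$, choose $\ell$ by \eqref{av} so that the block of $\cA_\ell$ with $q_m=q$ is within $s\jx^{-\alpha}$ of $\cA$ for large $|x|$. Estimate the other entries by Cauchy's inequality. On a subspace of finite codimension, $\cH_\eps$ then lies between the two forms
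\[
\bigl((1\pm s)\cM P^{2q}-\cA\pm3s\jx^{-\alpha}\bigr)\oplus\bigoplus_{q_m<q}\bigl((1\pm s)\mu_mP^{2q_m}\pm C_s\jx^{-\alpha}\bigr).
\]
By Lemma \ref{lmod}, the summands with $q_m<q$ contribute $o(\lambda^{\frac1{2q}-\frac1\alpha})$ if $\alpha<2q$, and $O(1)$ if $\alpha=2q$. Apply Theorem \ref{th1} (iii), and Lemma \ref{lmod} to the first summand. Letting $s\to0$ gives \eqref{weyl} and \eqref{log}. The finiteness statement follows by fixing one small $s$. \qed

\subsection{Proof of Theorem \ref{th3}}\label{ss35}
Since $q=1$, we can write
\[
\cH(\eps,\lambda)=\cH_0-BP-PB-U
\]
with the Hermitian matrices $B=iV_1/2$ and $U=V_0-V_1'/2$. They satisfy \eqref{loc}.

\emph{Step 1: periodic perturbations.} By Lemmas \ref{lJ} and \ref{ldiv},
\begin{equation}\label{cov}
X[\eps(\cdot+2\pi),\lambda]=\cT X[\eps,\lambda]\cT^{-1}.
\end{equation}
So $X=X[t\xi,\lambda]$ commutes with $\cT$. Let $f=\mathbf e_n$ or $f=x\mathbf e_n$. Then $(\cT-e^{2\pi ik_n})^2$ annihilates $f$, and therefore
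\begin{equation}\label{ann}
(\cT-e^{2\pi ik_n})^3Xf=0 .
\end{equation}
This means that $e^{i(k_m-k_n)x}(Xf)_m$ is a polynomial of degree at most two with periodic coefficients. Because of the triple zeros of $\zeta$, the function $\zeta(P)(Xf)_m$ is a polynomial, and it vanishes for $m\ne n$. Hence the coefficients of $\cV(X)$ are diagonal matrices of polynomials. By \eqref{cov} they are periodic, and thus constant. So $\cH(t\xi,\lambda)$ is diagonal, with symbols
\[
\mu_mp^2-2b_mp-u_m=\mu_m(p-b_m/\mu_m)^2-F_m(t,\lambda),\qquad F_m:=u_m+b_m^2/\mu_m .
\]
Here $b_m$ and $u_m$ are analytic in $(t,\lambda)$ and vanish at the origin. By \eqref{dl}, $\partial_\lambda F_m(0,0)=-1$.

The congruence \eqref{cong} and the bijection \eqref{bij} extend to solutions with uniformly bounded local norms, since all the operators involved are localized. Only injectivity needs a new argument: if $u=0$, then $\cH_0f=0$ and $Jf=0$, so $f$ is constant and $\sum_mf_m\Psi_m=0$, whence $f=0$. These maps intertwine $\cT$ with the translation by $2\pi$. Hence, for small $t$ and $\lambda$, the $m$-th symbol has a real zero exactly when $(A_{t\xi}+\lambda)u=0$ has a Bloch solution with real quasimomentum near $k_m$. In other words, $F_m(t,\lambda)\ge0$ if and only if $\lambda\le\Lambda_m(t)$. Thus $F_m(t,\Lambda_m(t))=0$, and $F_m(t):=F_m(t,0)$ equals $\Lambda_m(t)(1+O(t))$.

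\emph{Step 2: the gradient term.} From now on $\lambda=0$. Let $X^1$ be the differential of $X$ at $t\xi$ in the direction $y\mapsto y\xi(y)$. It is defined as the limit over truncations of this direction: by \eqref{Xl}, the contributions of $\pm y>0$ converge in $\|\cdot\|_{\gamma,\pm\gamma/2}$. By \eqref{cov},
\[
\cT X^1\cT^{-1}=X^1+2\pi\,\partial_tX[t\xi],
\]
and the last operator commutes with $\cT$. Hence \eqref{ann} holds for $X^1$ too, and the coefficients of $\cV(X^1)$ are diagonal matrices of polynomials. The same is then true of the function
\[
x\mapsto\bigl(dU[t\xi]\,((\,\cdot-x)\xi)\bigr)(x).
\]
By \eqref{cov} this function is periodic, so it is a constant matrix $\diag(u^1_m(t))$. It is analytic in $t$, as a uniform limit of analytic functions, by \eqref{loc} for complex $\eps$. Define $b_m^1(t)$ from $B$ in the same way, and put $G_m:=u_m^1+2b_mb_m^1/\mu_m$.

\emph{Step 3: conclusion.} Let $\eps=g\xi$, let $|x|$ be large, and put $t=g(x)$ and $\ell=C\ln|x|$ with $C$ large. By \eqref{loc}, replacing $\eps_\varrho(y)$ by $t\xi(y)$ for $|y-x|>\ell$ changes $U(x)$ by $O(|x|^{-2-\alpha})$. For $|y-x|\le\ell$,
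\[
g(y)=t+g'(x)(y-x)+O(\ell^2|x|^{-2-\alpha}).
\]
Apply Taylor's formula at $t\xi$, and then remove the truncation of the linear term by \eqref{loc}. This yields
\begin{equation}\label{grad}
\begin{split}
U&=\diag\bigl(u_m(g)+u^1_m(g)g'\bigr)+O(|x|^{-2-\alpha}\ln^2|x|),\\
B&=\diag\bigl(b_m(g)+b^1_m(g)g'\bigr)+O(|x|^{-2-\alpha}\ln^2|x|).
\end{split}
\end{equation}
Substitute $e^{i\theta_m}f_m$ for $f_m$, where $\mu_m\theta_m'=b_m(g)+b_m^1(g)g'$ for large $|x|$. Since $(g')^2=o(x^{-2})$, the form of $\cH_\eps$ becomes that of $\bigoplus_m(\mu_mP^2-\cW_m)$, plus a remainder bounded by
\[
\int_\re\rho\,(|f|^2+|f||f'|)\,dx,\qquad\rho\in\rL^\infty,\quad\rho=o(x^{-2}).
\]
The remainder is negligible in the sense of Subsection \ref{ss34}, with the exponent $2$ in place of $\alpha$. For this exponent, Hardy's inequality gives $\mathfrak n[f]\le C\cH_0[f]$ when $f(0)=0$. So the remainder is at most $s\cH_0[f]$ on a subspace of finite codimension, and \eqref{slow} follows from Theorem \ref{th1} (iii).

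If the means vanish, then $\cW_m=\kappa_mg^2+G_m(0)g'+O(|x|^{-3\alpha}+|x|^{-1-2\alpha})$. Parts (i)--(iii) now follow from \eqref{slow} and Lemma \ref{lmod}. \qed

\appendix
\section{Proof of Proposition \ref{pflat}}
We decouple the edge as in \cite[Subsection 3.2]{R}. For a compact $T$ with singular values $s_n(T)$ put $\Delta_a(T):=\limsup_nn^as_n(T)$. Let $\Pi_0$ and $\Pi_1$ be the spectral projections of $A_0$ for $\{0\}$ and for $(0,\delta)$, with $\delta$ small, and let $\Pi=\Pi_0+\Pi_1$.

By analytic perturbation theory, the range of $\Pi_j$ is a finite orthogonal sum of spaces $\{\int_Ie^{ikx}\psi(k)f(k)\,dk:\ f\in\rL^2(I)\}$. Here $\psi(k)\in\gh$ is normalized and smooth on a fixed interval containing $\bar I$. For $j=1$ the intervals $I$ shrink to points as $\delta\to0$. The adjoint of $f\mapsto\jx^{-a}\nabla\int_Ie^{ikx}\psi f\,dk$ is a fixed bounded map into $\rH^a$ of the fixed interval, followed by the restriction to $\rL^2(I)$. Piecewise polynomial approximation shows that this restriction has $\Delta_a\le C|I|^a$. Hence, for all $a>0$,
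\begin{equation}\label{sv}
\Delta_a(\jx^{-a}\nabla\Pi)<\infty,\qquad\lim_{\delta\to0}\Delta_a(\jx^{-a}\nabla\Pi_1)=0 .
\end{equation}

An eigenvalue $-\lambda$ of $A_\eps$ corresponds to the eigenvalue $-\lambda(1+O(\lambda))$ of the bounded operator $\mathsf A_\eps:=\sg(\cE-\cE^2T_\eps)=\mathsf A_0-\mathsf K$, where
\[
\mathsf K=\cE^2T_\eps W(\eps)T_0=\cE^2\bigl(T_0W(\eps)T_0+\sg T_0W(\eps)T_\eps W(\eps)T_0\bigr)
\]
is compact. Put $Y:=(I-\Pi)\mathsf K\Pi$. Then $\Delta_\alpha(Y)<\infty$ by \eqref{sv}, and the polar decomposition gives
\[
\pm(Y+Y^*)\le|Y|^{3/2}+|Y^*|^{1/2}.
\]
Subtracting a non-negative compact operator lowers $N_{(-d,-\lambda)}$ by at most $O(1)$: split it into a finite-rank part and a small non-negative part, and use \cite[Lemma 3.1]{R}. So, up to $O(1)$, the counting function of $\mathsf A_\eps$ lies between those of two block-diagonal operators. Their blocks on the range of $I-\Pi$ have no essential spectrum in $[-d,0]$, and contribute $O(1)$. The other blocks are
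\[
\Pi(\mathsf A_0-\mathsf K)\Pi\pm|Y|^{3/2}=\Pi_1\mathsf A_0\Pi_1-\Pi_0\dot W(g)\Pi_0+S^\pm_\delta ,
\]
where $g$ is smooth and equals $c_\pm|x|^{-\alpha}$ for $\pm x\ge1$. By \eqref{sv}, the contributions of $|Y|^{3/2}$, of $\eps-g$ and of the terms non-linear in $\eps$ have $\Delta_\alpha=0$. The remaining terms of $S_\delta^\pm$ contain $\Pi_1$. Hence $\Delta_\alpha(S_\delta^\pm)\to0$ as $\delta\to0$. Since $\Pi_1\mathsf A_0\Pi_1\ge0$, the Weyl inequalities reduce the proposition to the same limit for $N_{(\lambda,\infty)}(\Pi_0\dot W(g)\Pi_0)$.

Complex vector bundles over a circle are trivial. We may therefore choose smooth orthonormal eigenfunctions $\psi_m(k)$ of the vanishing branches so that $e^{ikx}\psi_m(k)$ is $1$-periodic in $k$. The functions $\int_0^1e^{ik(x-2\pi n)}\psi_m(k)\,dk$, $n\in\Z$, form an orthonormal basis of $\ker A_0$, and their local $\rH^1$-norms decay faster than any power of $|x-2\pi n|$. In this basis $\Pi_0\dot W(g)\Pi_0$ has the blocks
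\[
g(2\pi n)\int_0^1e^{2\pi i(n-n')k}w(k)\,dk+O\bigl(\langle n\rangle^{-\alpha-1}\langle n-n'\rangle^{-2}\bigr).
\]
The error has $\Delta_\alpha=0$. The real part of the main term is a self-adjoint matrix pseudodifferential operator of order $-\alpha$ on $\re/\Z$, with principal symbol $c_\pm|2\pi n|^{-\alpha}w(k)$ for $\pm n>0$. By the theorem of Birman and Solomyak \cite{BS}, the number of its eigenvalues above $\lambda$ equals, up to $o(\lambda^{-1/\alpha})$, the integral over $(k,n)\in(0,1)\times\re$ of the number of eigenvalues of the principal symbol above $\lambda$. This integral is
\[
\frac{\lambda^{-1/\alpha}}{2\pi}\sum_\pm\int_0^1\tr\bigl(c_\pm w(k)\bigr)_+^{1/\alpha}dk ,
\]
which completes the proof. \qed

\end{document}
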